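\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Optimal cold-start mixing bounds for coordinate hit-and-run}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coordinate hit-and-run (CHR) samples from a convex body $K\subseteq\R^n$ by resampling one random coordinate at a time. Narayanan, Rajaraman and Srivastava proved that if $rB_\infty\subseteq K\subseteq RB_\infty$, then CHR comes within total variation distance $\eps$ of uniform in $O(n^9(R/r)^2\log(M/\eps))$ steps from an $M$-warm start. A recent theorem of Kook and Vempala lowers the exponent $9$ to $4$.

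We show that the worst-case mixing time is
\[
\Theta\Big((R/r)^2\big(n^3\log(1/\eps)+n\log M\big)\Big),
\]
once $R/r$ and $1/\eps$ exceed absolute constants. In particular, an $e^{n^2}$-warm start is no worse in order than a $2$-warm start. The upper bound comes from an optimal transport argument, which also proves a sharp isoperimetric inequality for axis-disjoint sets conjectured by Fernandez~V. We further obtain a sharp bound for starts from a single point, a spectral gap bound in terms of the coordinate variances, and a mixing bound for arbitrary log-concave densities.
\end{abstract}

\section{Introduction}

Sampling nearly uniformly from a convex body $K\subseteq\R^n$ is usually done by running a random walk in $K$. One of the simplest choices is the lazy \emph{coordinate hit-and-run} (CHR) walk. It stays put with probability $1/2$. Otherwise it picks a uniformly random $i\in[n]$ and moves to a uniformly random point of the chord of $K$ through the current point in direction $e_i$. Its stationary distribution is the uniform distribution $\pi$ on $K$.

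An initial distribution is \emph{$M$-warm} if its density with respect to $\pi$ is at most $M$. The starts that are easy to produce are \emph{cold}: they have $M$ exponential in $n$. For example, if $rB_\infty\subseteq K\subseteq RB_\infty$, where $B_p$ is the unit $\ell_p$ ball, then the uniform distribution on $rB_\infty$ is $(R/r)^n$-warm.

Laddha and Vempala~\cite{LV23} and Narayanan and Srivastava~\cite{NS22} gave the first polynomial mixing bounds for CHR, with polynomial dependence on $M$. Cold starts were first handled by Narayanan, Rajaraman and Srivastava~\cite{NRS}, who obtained the bound $O(n^9(R/r)^2\log(M/\eps))$. They asked how far it could be improved, and whether it extends to log-concave densities. We answer both questions.

\subsection{Contributions}

Throughout, $n\ge2$, $\eps\in(0,1/2)$, and $c,C$ denote positive absolute constants. A walk \emph{mixes} when its total variation distance to $\pi$ is at most $\eps$. We consider two hypotheses on $K$.
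\begin{itemize}
\item[(A)] $K$ contains a translate of $rB_2$ and lies in a translate of $RB_\infty$.
\item[(B)] $K$ contains a translate of $rQ$ and lies in a translate of $RQ$, where $Q$ is a convex body invariant under sign changes of the coordinates.
\end{itemize}
Each is weaker than the hypothesis $rB_\infty\subseteq K\subseteq RB_\infty$ of \cite{NRS}.

\begin{theorem}\label{thm:main}
Under (A) or (B), CHR mixes from any $M$-warm start in
\[
O\Big((R/r)^2\big(n^3\log(1/\eps)+n\log M\big)\Big)\quad\text{steps.}
\]
\end{theorem}

\begin{theorem}\label{thm:point}
Under (A), CHR started from a point at Euclidean distance at least $\delta>0$ from $\partial K$ mixes in
$O\big((R/r)^2(n^3\log(1/\eps)+n^2\log(R/\delta))\big)$ steps.
\end{theorem}

Both bounds are optimal up to absolute constants, even under the hypothesis of \cite{NRS}.

\begin{theorem}\label{thm:lower}
Let $n\ge3$, $\kappa\ge1200$ and $\eps\le1/200$.
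\begin{enumerate}
\item For each $M\ge2$ there are a convex body $B_\infty\subseteq K\subseteq\kappa B_\infty$ and an $M$-warm start from which CHR needs $c\kappa^2(n^3\log(1/\eps)+n\log M)$ steps to mix.
\item For each $0<\delta\le\eps/(2n\kappa)$ there are such a body and a point at $\ell_\infty$-distance at least $\delta$ from its boundary from which CHR needs $c\kappa^2(n^3\log(1/\eps)+n^2\log(\kappa/\delta))$ steps to mix.
\end{enumerate}
\end{theorem}

Two sets are \emph{axis-disjoint} if no line parallel to a coordinate axis meets both. The analyses in \cite{LV23,NRS} rest on isoperimetric inequalities for such sets. We obtain the following one as a byproduct.

\begin{theorem}\label{thm:iso}
Assume (B). Let $K=S_1\sqcup S_2\sqcup S_3$ be a measurable partition with $S_1,S_2$ axis-disjoint and $0<\pi(S_1)\le1/2$. Then
\[
\pi(S_3)\ge\frac{r}{38\,nR}\,\min\Big\{n,\log\frac1{\pi(S_1)}\Big\}\,\pi(S_1).
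\]
\end{theorem}

The coefficient in \cite{NRS} was of order $r/(n^{7/2}R)$. Fernandez~V~\cite{FV26} proved Theorem~\ref{thm:iso} with an extra factor of $1/n$ and conjectured that this factor can be removed. His examples show that Theorem~\ref{thm:iso} is sharp for sets of constant measure and for exponentially small sets.

Our last result replaces $R$ by the largest standard deviation of a coordinate. For a general density $\pi$, CHR resamples the chosen coordinate from its conditional distribution. Let $C_n\ge1$ be the supremum of the Poincar\'e constants of isotropic log-concave measures on $\R^n$. Klartag~\cite{K23} proved $C_n=O(\log n)$. The recent proofs of the Kannan--Lov\'asz--Simonovits conjecture~\cite{BK26,BKL26,SZ26} give $C_n=O(1)$.

\begin{theorem}\label{thm:lc}
Let $\pi$ be a log-concave probability density on $\R^n$ under which every coordinate has variance at most $\sigma^2$.
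\begin{enumerate}
\item Suppose $\pi\propto e^{-V}\mathbf 1_K$, where $K$ is a convex body containing a Euclidean ball of radius $r$, and $0\le V\le m$ on $K$ for some $m\ge n$. Then the spectral gap of CHR is at least $c\,r^2/(C_n\,n\,m^2\sigma^2)$. For uniform distributions this gives $c\,r^2/(C_n\,n^3\sigma^2)$.
\item Suppose only that $\pi\ge e^{-4n}\sup\pi$ on a Euclidean ball of radius $r$. (If $\pi$ is isotropic, one may take $r=1/4$.) Then CHR mixes from any $M$-warm start in
\[
O\Big(C_n(\sigma/r)^2\,n\,\big(n+\log(M/\eps)\big)^2\log(M/\eps)\Big)\quad\text{steps.}
\]
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:wedge} shows that the factor $nm^2$ in the first part is necessary. It also exhibits isotropic convex bodies on which the gap is $O(n^{-3})$.

\subsection{Discussion}

The closest earlier result is due to Kook and Vempala~\cite{KV26}. They bound the spectral gap of CHR below by $c\,r^2/(n^3C_{\rm PI})$, where $C_{\rm PI}$ is the Poincar\'e constant of $\pi$. When $K\subseteq RB_\infty$, this constant can be of order $nR^2$. The known bounds for $rB_\infty\subseteq K\subseteq RB_\infty$ therefore compare as follows, with $\kappa=R/r$.
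\begin{center}
\begin{tabular}{ll}
\hline
Narayanan, Rajaraman and Srivastava \cite{NRS} & $\kappa^2n^9\log(M/\eps)$\\
Fernandez V \cite{FV23} & $\kappa^2n^8\log(M/\eps)$\\
Fernandez V \cite{FV26} & $\kappa^2(n^6+n^4\log M)\log(1/\eps)$\\
Kook and Vempala \cite{KV26} & $\kappa^2n^4\log(M/\eps)$\\
Theorem~\ref{thm:main} (optimal) & $\kappa^2(n^3\log(1/\eps)+n\log M)$\\
\hline
\end{tabular}
\end{center}
From the uniform start on $rB_\infty$, with $\kappa$ polynomial in $n$ and $\eps$ fixed, the bound drops from $\kappa^2n^5\log\kappa$ to $\kappa^2n^3$.

The bound of \cite{KV26} can beat Theorem~\ref{thm:main} when $C_{\rm PI}\ll R^2$. Theorem~\ref{thm:lc} covers that regime: with $C_n=O(1)$, it replaces $C_{\rm PI}$ by the largest coordinate variance, which is never larger and can be smaller by a factor of order $n$. Kook and Vempala describe their bound as conjecturally tight, and our examples confirm that its factor $n^3$ is needed.

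Several ideas below come from earlier work. Certifying a spectral gap for CHR by a vector field that vanishes on $\partial K$ is the method of \cite{KV26}. Transport maps were applied to the Gibbs sampler for smooth, strongly log-concave targets by Ascolani, Lavenant and Zanella~\cite{ALZ24}. Fernandez~V~\cite{FV26} used the Brenier map to construct canonical paths, and obtained a gain of $\log(1/\pi(S))$ for small sets $S$. Our use of that map is modelled on Gromov's proof of the isoperimetric inequality~\cite{MS86,FMP10}. The passage from small sets to mixing is the spectral profile method~\cite{GMT06}.

\subsection{Technical overview}

Fix a set $S$ of measure $e^{-L}$, with $L\le n$. Let $\nabla\varphi$ be the Brenier map from $S$ onto a slightly shrunken copy of $K$. Let $w$ be a cutoff that vanishes on $\partial K$ and equals $1$ outside a boundary layer of relative width about $1/n$. We study the field $u=w\,(\nabla\varphi-x)$.

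At every point of $S$, the divergence of $u$ is at least of order $L$. Outside the layer this is because the map expands volume. Inside the layer it is because the map points inwards.

CHR sees only the diagonal entries $\partial_iu_i$ of the Jacobian of $u$. After a truncation, these form a vector of norm $O(nR/r)$. One such field then yields both Theorem~\ref{thm:iso} and a lower bound of order $L^2r^2/(n^3R^2)$ on the Dirichlet eigenvalue of $S$. Since $\int dL/L^2$ converges, the whole range $1\le L\le n$ costs only a constant number of relaxation times.

For the lower bounds, we use bodies in which a constraint shared with $n-2$ other coordinates forces $x_1$ and $x_2$ to take steps of size about $r/n$.

\subsection{Open problems}

The slow set in our isotropic example has exponentially small measure. We do not know whether CHR mixes in $\tilde O(n^2)$ steps on every isotropic body when $M$ and $\eps$ are constants. It would also be interesting to find the analogue of Theorem~\ref{thm:main} when the coordinates are updated in a fixed cyclic order.

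\section{Preliminaries}

\subsection{Markov chains}

Let $\pi$ be a probability density on $\R^n$. For functions, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\pi)$. Let $P_i$ denote conditional expectation given $(x_j)_{j\ne i}$. The CHR operator is $P=\frac12I+\frac1{2n}\sum_iP_i$. It is self-adjoint, satisfies $0\preceq P\preceq I$, and maps the density of the walk with respect to $\pi$ at one step to that at the next. Put
\[
D(g)=\sum_{i=1}^n\|g-P_ig\|^2=2n\langle g,(I-P)g\rangle=\frac12\sum_{i=1}^n\E\big(g(X)-g(X^{(i)})\big)^2 .
\]
Here $X\sim\pi$, and $X^{(i)}$ is $X$ with its $i$th coordinate resampled. The \emph{spectral gap} is the infimum of $D(g)/(2n\Var g)$ over nonconstant $g$. From $P^2\preceq P$ and from the last expression for $D$, we have for all $h$ and all $a\in\R$
\begin{equation}\label{eq:basic}
\|h\|^2-\|Ph\|^2\ge\frac{D(h)}{2n},\qquad D(h)\ge D\big((h-a)_+\big)+D\big((h-a)_-\big).
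\end{equation}
A distribution with density $h$ is at total variation distance at most $\frac12\|h-1\|$ from $\pi$.

The next lemma is a quadratic variant of the duality used in \cite{KV26}.

\begin{lemma}\label{lem:dual}
Let $b=(b_1,\dots,b_n)$ be measurable, with $\|b(x)\|_2\le B$ and $P_ib_i\le0$ almost everywhere for each $i$. Then for every $g\in L^2(\pi)$,
\[
\int g^2\sum_ib_i\,d\pi\le2B\|g\|\sqrt{D(g)}+B\,D(g).
\]
\end{lemma}
\begin{proof}
Write $g^2=(P_ig)^2+2g(g-P_ig)-(g-P_ig)^2$, multiply by $b_i$, integrate, and sum over $i$. The first terms contribute $\sum_i\int(P_ig)^2P_ib_i\,d\pi\le0$. The second contribute at most $2B\|g\|\sqrt{D(g)}$, by Cauchy--Schwarz. The third contribute at most $BD(g)$.
\end{proof}

\subsection{Geometric facts}

Translate $K$ so that its inner body in (A) or (B) is centred at the origin. Let $N(x)=\inf\{t>0:x\in tK\}$ be the gauge of $K$. Its gradient, where defined, lies in the polar body $K^*$. For $p\in\{1,2\}$, let $\kappa_p$ be the least number that is at least $1$ and satisfies
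\begin{equation}\label{eq:kappa}
\big\|\big(a_i(y_i-x_i)\big)_{i\le n}\big\|_p\le2\kappa_p\qquad\text{for all }a\in K^*,\ x,y\in K.
\end{equation}
Under (A) we have $\|a\|_2\le1/r$ and $\|y-x\|_\infty\le2R$, so $\kappa_2\le R/r$. Under (B), every sign change of $y-x$ lies in $2RQ\subseteq(2R/r)K$, so $\kappa_2\le\kappa_1\le R/r$.

\begin{theorem}[Brenier~\cite{B91}, McCann~\cite{M97}]\label{thm:brenier}
Let $S\subseteq\R^n$ be bounded and of positive volume, and let $K'$ be a convex body. There is a convex function $\varphi:\R^n\to\R$, with all subgradients in $K'$, whose gradient pushes the uniform distribution on $S$ to that on $K'$. Its Hessian, which exists almost everywhere in Alexandrov's sense, satisfies $\det\nabla^2\varphi=\vol(K')/\vol(S)$ almost everywhere on $S$.
\end{theorem}

\section{Isoperimetric inequalities from optimal transport}

In this section and the next, $\pi$ is uniform on $K$. For a set $S$ with $0<\pi(S)\le1/2$, write
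\[
L(S)=\min\{n,\log(1/\pi(S))\}\in[\log2,n].
\]

\subsection{A certificate for each set}

\begin{proposition}\label{prop:cert}
Let $S\subseteq K$ with $0<\pi(S)\le1/2$, and let $L=L(S)$. There is a measurable map $b:K\to\R^n$ such that, almost everywhere,
\begin{enumerate}
\item[(i)] $P_ib_i\le0$ for each $i$;
\item[(ii)] $\sum_ib_i\ge L/2$ on $S$;
\item[(iii)] $\|b\|_p\le19n\kappa_p$ on $K$, for $p=1,2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta=L/(4n)\le1/4$ and $K'=(1-\eta)K$. Take $\varphi$ from Theorem~\ref{thm:brenier}, and put $\lambda_i=\partial_{ii}\varphi\ge0$. Since $1-\eta\ge e^{-4\eta/3}$, on $S$ we have $\det\nabla^2\varphi=(1-\eta)^n/\pi(S)\ge e^{L/2}$. The AM--GM inequality for the eigenvalues gives
\[
\sum_i\lambda_i\ge ne^{L/(2n)}\ge n+L/2\qquad\text{on }S.
\]
On $S$, set $\tilde\lambda_i=(n+L/2)\lambda_i/\sum_j\lambda_j$. Off $S$, set $\tilde\lambda_i=0$. In both cases $0\le\tilde\lambda_i\le\lambda_i$. Now define
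\[
w=\min\{1,\,8n(1-N)\},\qquad b_i=w\,(\tilde\lambda_i-1)+\partial_iw\,(\partial_i\varphi-x_i).
\]
The function $w$ is Lipschitz, takes values in $[0,1]$ on $K$, and vanishes on $\partial K$.

\emph{Proof of (i).} Parametrize a chord $I$ parallel to $e_i$ by $x_i$. Let $\tau$ be the right derivative of $\varphi$ along $I$; it is bounded and nondecreasing. For almost every chord, $\tau=\partial_i\varphi$ and $\tau'=\lambda_i$ almost everywhere on $I$. Hence $d\tau\ge\lambda_i\,dx_i$ as measures. Since $w\ge0$ vanishes at both ends of $I$,
\[
0=\int_Id\big(w(\tau-x_i)\big)\ge\int_I\big[w(\lambda_i-1)+\partial_iw\,(\partial_i\varphi-x_i)\big]\,dx_i\ge\int_Ib_i\,dx_i .
\]

\emph{Proof of (ii).} On $S$ we have $\sum_ib_i=wL/2+\nabla w\cdot(\nabla\varphi-x)$. Where $N<1-1/(8n)$, this equals $L/2$. Where $N>1-1/(8n)$, convexity of $N$ and the bound $N(\nabla\varphi)\le1-\eta$ give
\[
\nabla w\cdot(\nabla\varphi-x)=-8n\,\nabla N\cdot(\nabla\varphi-x)\ge8n\big(N(x)-N(\nabla\varphi)\big)\ge2L-1\ge L/2 .
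\]
The last step uses $L\ge\log2>2/3$.

\emph{Proof of (iii).} The first terms of the $b_i$ have $\ell_1$-norm at most $(n+L/2)+n\le5n/2$. Since $\nabla w$ is $0$ or $-8n\nabla N$, the second terms have $\ell_p$-norm at most $16n\kappa_p$ by \eqref{eq:kappa}.
\end{proof}

\subsection{Axis-disjoint sets: Proof of Theorem~\ref{thm:iso}}

Take $b$ from Proposition~\ref{prop:cert} with $S=S_1$. A chord $I$ parallel to $e_i$ that meets $S_1$ lies in $S_1\cup S_3$. So (i) gives, for almost every such chord,
\[
\int_{I\cap S_1}b_i\le\int_{I\cap S_3}|b_i| .
\]
This inequality is trivial for chords that miss $S_1$. Integrating over chords, summing over $i$, and using (ii) and (iii), we get
\[
\frac{L(S_1)}2\,\pi(S_1)\le\int_{S_3}\|b\|_1\,d\pi\le19n\,\frac Rr\,\pi(S_3).\tag*{\qed}
\]

\subsection{Bounding the spectral profile}

\begin{theorem}\label{thm:profile}
Let $\gamma=1/\big(2n(114\,n\kappa_2)^2\big)$. If $g\in L^2(\pi)$ vanishes outside a set $S$ with $0<\pi(S)\le1/2$, then
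\[
\frac{D(g)}{2n}\ge\gamma\,L(S)^2\,\|g\|^2 .
\]
Moreover, the spectral gap of CHR is at least $\gamma/3$.
\end{theorem}
\begin{proof}
Normalize $\|g\|=1$, and put $B=19n\kappa_2$ and $L=L(S)$. Lemma~\ref{lem:dual} and Proposition~\ref{prop:cert} give $L/2\le2B\sqrt{D(g)}+BD(g)$. If $D(g)\le1$, this yields $\sqrt{D(g)}\ge L/(6B)$. If $D(g)>1$, the same bound holds because $L\le n$. This proves the first claim.

For the second, let $a$ be a median of $h$, and apply the first claim to $(h-a)_+$ and $(h-a)_-$. By \eqref{eq:basic},
\[
D(h)/(2n)\ge\gamma(\log2)^2\|h-a\|^2\ge(\gamma/3)\Var h.\qedhere
\]
\end{proof}

\section{Mixing time of coordinate hit-and-run}

\subsection{Rapid mixing from a cold start: Proof of Theorem~\ref{thm:main}}

Let $h_t$ be the density after $t$ steps, and let $Y_t=\|h_t\|^2$. The sequence $Y_t$ is nonincreasing and $Y_0\le M$. Put $y_t=\log(Y_t/4)$.

Suppose that $Y_t\ge8$, and let $g=(h_t-Y_t/4)_+$. By Markov's inequality, $\pi(g>0)\le e^{-y_t}\le1/2$. Pointwise $g^2\ge h_t^2-h_tY_t/2$, so $\|g\|^2\ge Y_t/2$. By \eqref{eq:basic} and Theorem~\ref{thm:profile}, $Y_t-Y_{t+1}\ge\frac\gamma2\min\{n,y_t\}^2\,Y_t$. Therefore
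\[
y_{t+1}\le y_t-\frac\gamma2\min\{n,y_t\}^2\qquad\text{whenever }y_t\ge\log2 .
\]
The run now splits into three phases.
\begin{enumerate}
\item After at most $1+2\log M/(\gamma n^2)$ steps we have $y_t\le n$.
\item While $y_t$ and $y_{t+1}$ lie in $[\log2,n]$, we have $1/y_{t+1}\ge1/y_t+\gamma/2$. So after at most $1+3/\gamma$ further steps, $Y_t<8$, that is, $\|h_t-1\|^2<7$.
\item From then on, $\|h_t-1\|$ shrinks by a factor $1-\gamma/3$ in each step. It is below $\eps$ after $O(\gamma^{-1}\log(1/\eps))$ more steps.
\end{enumerate}
Since $\gamma^{-1}=O(n^3(R/r)^2)$, the theorem follows. \qed

\subsection{Mixing from a point: Proof of Theorem~\ref{thm:point}}

As in \cite{NRS}, we show that the walk is close to a cold start once every direction has been used. To get the sharp bound, we account for each direction at the time of its first use.

Let $\tau_i$ be the first step that uses direction $i$; it is geometric with mean $2n$. Let $\ell_i$ be the length of the chord used in that step.

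\paragraph{The chords are not too short.}
A non-lazy step from $X_{t-1}$ can be generated as follows. Choose an endpoint $z$ of the chord with probability proportional to its distance from $X_{t-1}$, and set $X_t=U_tX_{t-1}+(1-U_t)z$. Here the $U_t$ are uniform on $[0,1]$, and independent of each other and of the directions. Distance to the boundary is concave on $K$, so $\dist(X_t,\partial K)\ge U_t\dist(X_{t-1},\partial K)$ for every step, lazy or not. Hence
\[
\ell_i\ge2\delta e^{-Z_i},\qquad\text{where }Z_i=\sum_{t\le\tau_i}\log(1/U_t).
\]
Each $Z_i$ is exponential with mean $2n$, so $\E e^{Z_i/(4n)}=2$. By convexity, $\E\exp\big(\sum_iZ_i/(4n^2)\big)\le2$. Let $\tau=\lceil2n\log(4n/\eps)\rceil$, and let $G$ be the event that
\[
\max_i\tau_i\le\tau\qquad\text{and}\qquad\prod_i\ell_i\ge(2\delta)^n(\eps/8)^{4n^2}.
\]
A union bound and Markov's inequality give $\Pr[G]\ge1-\eps/2$.

\paragraph{A density bound.}
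Condition on the sequence of directions, and let $J_t$ be the set of directions used by time $t$. We claim that the measure
\[
\mu_t(A)=\E\Big[\mathbf 1_A(X_t)\prod_{i\in J_t}\ell_i\Big]
\]
is dominated by $|J_t|$-dimensional Lebesgue measure on the slice $K\cap(X_0+\R^{J_t})$. This is clear for $t=0$. A lazy step, or a step in a direction already used, preserves Lebesgue measure on the slice. For a step in a new direction $i$,
\[
\mu_t(A)=\int\vol_1\big(A\cap K\cap(x+\R e_i)\big)\,\mu_{t-1}(dx),
\]
and Fubini's theorem completes the induction.

Consequently $\Pr[G,\ X_\tau\in A]\le(2\delta)^{-n}(8/\eps)^{4n^2}\vol(A)$. As $\vol(K)\le(2R)^n$, the law of $X_\tau$ given $G$ is $M$-warm with $M=2(R/\delta)^n(8/\eps)^{4n^2}$. Theorem~\ref{thm:main}, applied with accuracy $\eps/2$, finishes the proof. \qed

\subsection{Tightness of the bounds: Proof of Theorem~\ref{thm:lower}}

Each claimed bound is a sum of two terms, so it suffices to give an example for each term. Write
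\[
k=n-2,\qquad s=x_1+x_2,\qquad d=x_1-x_2,\qquad u=\max_{j\ge3}|x_j| .
\]

\paragraph{A cylinder.}
Let $K=\{|d|+u\le3,\ |s|\le\kappa\}$, so that $B_\infty\subseteq K\subseteq\kappa B_\infty$. The function $f=s/\kappa$ is uniform on $[-1,1]$ under $\pi$. The variable $v=1-u/3$ has the $\mathrm{Beta}(2,k)$ law, so $\E v^2\le6/n^2$.

Only updates of $x_1$ and $x_2$ change $f$, and their chords have length at most $6v$. Thus $D(f)\le2\,\E(6v)^2/(12\kappa^2)\le36/(n\kappa)^2$. Since $\|f\|^2=1/3$,
\[
\langle f,(I-P)f\rangle\le\rho\|f\|^2,\qquad\text{where }\rho=54/(n^3\kappa^2).
\]
Start from the $2$-warm density $1+f$. By Jensen's inequality for the spectral measure of $f$, the total variation distance at time $t$ is
\[
\tfrac12\E_\pi|P^tf|\ge\tfrac12\langle f,P^tf\rangle\ge\tfrac16(1-\rho)^t .
\]
This exceeds $2\eps$ for all $t\le c\kappa^2n^3\log(1/\eps)$, which gives the first term in part 1.

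Points of $(1-\delta)K$ are at $\ell_\infty$-distance at least $\delta$ from $\partial K$. The start gives the complement of this set mass at most $2n\delta\le\eps$. By convexity of total variation distance, at each such time $t$ some point of $(1-\delta)K$ has not mixed. This gives the first term in part 2.

\paragraph{A cone.}
Let $\theta=12/\kappa\le1/100$, and put
\[
\mathcal C=\{|d|+u\le\theta s\},\qquad K=\mathcal C\cap\{s\le\kappa\}.
\]
With $x^*=(\kappa/4,\kappa/4,0,\dots,0)$ we have $x^*+B_\infty\subseteq K\subseteq x^*+\kappa B_\infty$. We prove the following claim.
\begin{quote}
If $\beta\le1/100$, then from any start supported in $\beta K$, the distance to $\pi$ is at least $3/8$ at all times $t\le nk\log(1/\beta)/(800\theta^2)$.
\end{quote}
For part 1 with $M\ge100^n$, start uniformly in $\beta K$ with $\beta=M^{-1/n}$. For smaller $M$, the first term of the bound dominates the second. For part 2, start at $\delta x^*$, take $\beta=\delta$, and note that $\log(1/\delta)\ge\frac12\log(\kappa/\delta)$. So the claim implies the theorem.

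To prove the claim, run CHR in the infinite cone $\mathcal C$, whose coordinate chords are bounded. A move from $(s,d)$ to $(s',d')$ has $|s'-s|=|d'-d|\le\theta(s+s')$, so $s'\le2s$. Hence this walk agrees with the walk in $K$ until $s$ first exceeds $\kappa/2$.

Call an update of $x_1$ or $x_2$ \emph{long}, and define the slack $\xi=\theta s-u\in[0,\theta s]$. We follow $(s,\xi)$ from just before one long update to just before the next.

An update of $x_1$ has $s'-s=d'-d$, and makes $d'$ uniform on $[-A/(1+\theta),\,A/(1-\theta)]$, where $A=\xi-\theta d$. An update of $x_2$ is the same with $d,d'$ negated. Averaging over the two choices, and using $\xi'=\xi+\theta(s'-s)$, we obtain
\begin{equation}\label{eq:long}
\E s'=s+\frac{\theta\xi}{1-\theta^2},\qquad\E\xi'=\frac{\xi}{1-\theta^2},\qquad\E|d'|\le\frac{\xi}{2(1-\theta)} .
\end{equation}

Now condition on the outcome of this update. Let $J\subseteq\{3,\dots,n\}$ be the set of coordinates updated before the next long update, and let $u'',\xi''$ be the values at that time. Given $J$, these coordinates are independent and uniform on $[-a,a]$, where $a=\theta s'-|d'|$. Let $j^*$ be an index that attained the maximum $u$ before these updates. By symmetry,
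\[
\Pr[j^*\in J]=1/3,\qquad\Pr\big[j^*\in J\,\big|\,|J|\big]=|J|/k .
\]
If $j^*\notin J$, then $\xi''\le\xi'$. If $j^*\in J$, we write $\xi''=|d'|+(a-u'')$ and use $\E[a-u''\mid J]\le a/(|J|+1)$. It follows that $\E\xi''\le\frac23\xi'+\frac13|d'|+\theta s'/k$. Combined with \eqref{eq:long}, this gives, over the whole cycle,
\[
\E s'\le s+2\theta\xi,\qquad\E\xi''\le0.9\,\xi+2\theta s/k .
\]
So the potential $\Psi=s+20\theta\xi$, which lies in $[s,2s]$, grows in expectation by a factor of at most $1+40\theta^2/k$ per cycle. Initially $\Psi\le2\beta\kappa$.

Each step is long with probability $1/n$. With probability at least $0.9$, at most $10t/n$ of the first $t$ steps are long. By the maximal inequality for nonnegative supermartingales, $s$ reaches $\kappa/2$ by time $t$ with probability at most
\[
0.1+4\beta\exp\big(400\,\theta^2t/(nk)\big)\le0.1+4\sqrt\beta\le1/2 .
\]
Since $\pi(s\ge\kappa/2)=1-2^{-n}\ge7/8$, the claim follows. \qed

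\section{An extension: coordinate variances and log-concave densities}

We use the following standard facts about log-concave measures.
\begin{itemize}
\item Marginals and convolutions of log-concave functions are log-concave.
\item A log-concave real random variable $Y$ with variance $1$ has density at most $1$. It satisfies $\Pr[Y\ge\E Y]\ge1/e$ and $\Pr[|Y-\E Y|\ge t]\le2e^{-ct}$ (see \cite[Section~5]{LV07}).
\item Let $q$ be a smooth, positive, integrable log-concave function, and let $\Sigma\succ0$. Put $\mathcal L\phi=q^{-1}\operatorname{div}(q\,\Sigma\nabla\phi)$. Then $\{\mathcal L\phi:\phi\in C_c^\infty\}$ is dense among the mean-zero functions in $L^2(q)$, and Bochner's formula gives
\begin{equation}\label{eq:bochner}
\int\|\Sigma^{1/2}\nabla^2\phi\,\Sigma^{1/2}\|_{\rm HS}^2\,q\le\int(\mathcal L\phi)^2q .
\end{equation}
See \cite{CFM04} for $\Sigma=I$; the general case is a linear change of variables.
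\end{itemize}

\subsection{Bounding the spectral gap: Proof of Theorem~\ref{thm:lc}, part 1}

Assume $rB_2\subseteq K$, and let $\Sigma$ be the covariance matrix of $\pi$. The plan is to control the variance under a cut-off version $q$ of $\pi$ by the linear duality of \cite{KV26}, and then to recover the boundary layer with Lemma~\ref{lem:dual}.

\paragraph{Widths.}
Let $W$ be the width of $K$ in a unit direction $\theta$, and let $Y=\theta\cdot X$ with $X\sim\pi$. Some $x^*\in K$ has $|\theta\cdot x^*-\E Y|\ge W/2$. On the set $x^*+\frac14(K-x^*)$ we then have $|Y-\E Y|\ge W/4$, and this set has measure at least $4^{-n}e^{-m}$. The tail bound above gives $W\le Cm\sqrt{\Var Y}$. Hence
\begin{equation}\label{eq:width}
\rho:=\max_{x\in K}\|x\|_\infty\le Cm\sigma,\qquad\|\Sigma^{-1}\|_{\rm op}\le Cm^2/r^2 .
\end{equation}

\paragraph{The cutoff.}
Give $\Omega=\{z=(x,\zeta):x\in K,\ \zeta\ge V(x)\}$ the probability density $e^{-\zeta}/Z$. Its $x$-marginal is $\pi$. Let $z_0=(0,2m)$, and let $N(z)$ now denote the gauge of $\Omega-z_0$ evaluated at $z-z_0$. Define
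\[
w=\min\{1,\,8m(1-N)_+\},\qquad q(x)=\frac1Z\int w(x,\zeta)^2e^{-\zeta}\,d\zeta=\pi(x)\,\E[w^2\mid x].
\]
Since $\Omega\supseteq rB_2\times[m,\infty)$, we have $\|\nabla_xw\|_2\le8m/r$. The function $w$ is concave on $\Omega$ and zero outside it, so $q$ is log-concave and Lipschitz. By Cauchy--Schwarz,
\begin{equation}\label{eq:q}
q\le\pi,\qquad\|\nabla q\|_2\le\frac{16m}r\sqrt{q\,\pi}.
\end{equation}
The set $\{w=1\}$ is the image of $\Omega$ under the homothety with centre $z_0$ and ratio $1-1/(8m)$. As $\zeta\ge0$ on $\Omega$, this map increases $\zeta$ by at most $1/4$. So $\int q\ge(1-\frac1{8m})^{n+1}e^{-1/4}\ge\frac12$. In particular, the normalization of $q$ has covariance at most $2\Sigma$.

\paragraph{The bulk.}
We show that for every bounded $f$,
\begin{equation}\label{eq:bulk}
\min_{a\in\R}\int(f-a)^2q\le\Lambda\,D(f),\qquad\text{where }\Lambda=C\,C_n\,m^2\sigma^2/r^2 .
\end{equation}
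Extend $f$ by zero. Extend each $f_i=P_if$ to a bounded function on $\R^n$ that does not depend on $x_i$.

For $0<\tau\le1$, let $q_\tau$ and $\pi_\tau$ be the convolutions of $q$ and $\pi$ with the centred Gaussian of covariance $\tau\Sigma$. By Cauchy--Schwarz, they still satisfy \eqref{eq:q}. Define $\mathcal L$ using $q_\tau$ and $\Sigma$, and fix $\phi\in C_c^\infty$.

The normalization of $q_\tau$ has covariance at most $3\Sigma$. By the definition of $C_n$, it satisfies $\Var\phi\le3C_n\E\|\Sigma^{1/2}\nabla\phi\|_2^2$. Integration by parts and Cauchy--Schwarz turn this into
\begin{equation}\label{eq:poinc}
\int\|\Sigma^{1/2}\nabla\phi\|_2^2\,q_\tau\le3C_n\int(\mathcal L\phi)^2q_\tau .
\end{equation}
Put $H=\Sigma^{1/2}\nabla^2\phi\,\Sigma^{1/2}$ and
\[
\beta_i=\partial_i\big(q_\tau(\Sigma\nabla\phi)_i\big)=q_\tau\,(\Sigma^{1/2}e_i)\cdot(H\Sigma^{-1/2}e_i)+\partial_iq_\tau\,(\Sigma^{1/2}e_i)\cdot(\Sigma^{1/2}\nabla\phi).
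\]
Since $\|\Sigma^{1/2}e_i\|_2\le\sigma$, the bounds \eqref{eq:q} give
\[
\sum_i\frac{\beta_i^2}{\pi_\tau}\le2\sigma^2q_\tau\Big(\|\Sigma^{-1}\|_{\rm op}\|H\|_{\rm HS}^2+(16m/r)^2\|\Sigma^{1/2}\nabla\phi\|_2^2\Big).
\]
By \eqref{eq:bochner}, \eqref{eq:width} and \eqref{eq:poinc}, the integral of the right side is at most $\Lambda\int(\mathcal L\phi)^2q_\tau$. Also $\sum_i\beta_i=q_\tau\mathcal L\phi$ and $\int f_i\beta_i\,dx=0$. Therefore
\[
\int f\,\mathcal L\phi\;q_\tau=\sum_i\int(f-f_i)\beta_i\,dx\le\Big(\sum_i\int(f-f_i)^2\pi_\tau\Big)^{1/2}\Big(\Lambda\int(\mathcal L\phi)^2q_\tau\Big)^{1/2}.
\]
Density of the functions $\mathcal L\phi$ yields $\min_a\int(f-a)^2q_\tau\le\Lambda\sum_i\int(f-f_i)^2\pi_\tau$. As $\tau\to0$ we have $q_\tau\to q$ and $\pi_\tau\to\pi$ in $L^1$, and \eqref{eq:bulk} follows.

\paragraph{The boundary layer.}
Let $b_i(x)=-\E[w+x_i\partial_iw\mid x]$. Then $\pi b_i$ is the $i$th partial derivative of the compactly supported Lipschitz function $-x_iZ^{-1}\int we^{-\zeta}d\zeta$. Hence $P_ib_i=0$. Moreover, $\|b\|_2\le\sqrt n+8m\rho/r\le9m\rho/r$.

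Using $\int\partial_\zeta\big((\zeta-2m)we^{-\zeta}\big)\,d\zeta=0$, we find
\[
\sum_ib_i=\E\big[-(z-z_0)\cdot\nabla w+(\zeta-2m-n-1)\,w\;\big|\;x\big].
\]
The second term in the bracket is at least $-4m$. The first vanishes where $w=1$. By Euler's identity, it equals $8mN\ge7m$ where $0<w<1$. So the bracket is at least $3m-7mw^2$, and $\sum_ib_i\ge3m-7m\,q/\pi$.

Apply Lemma~\ref{lem:dual} and divide by $m$. With $B=9\rho/r\ge1$, this gives for every $g$
\[
3\|g\|^2-7\int g^2q\le2B\|g\|\sqrt{D(g)}+BD(g)\le\|g\|^2+2B^2D(g).
\]
Take $g=f-a$, where $a$ is the minimizer in \eqref{eq:bulk}. By \eqref{eq:width},
\[
\Var f\le\big(\tfrac72\Lambda+B^2\big)D(f)\le C\,C_n\,\frac{m^2\sigma^2}{r^2}\,D(f).
\]
Bounded functions are dense in $L^2(\pi)$, so the proof is complete. \qed

\subsection{Rapid mixing for log-concave densities: Proof of Theorem~\ref{thm:lc}, part 2}

Write $\pi\propto e^{-V}$, with $V$ convex and lower semicontinuous and $\min V=V(x_0)=0$. Convexity gives $V((x+x_0)/2)\le V(x)/2$, so $\int e^{-V/2}\le2^n\int e^{-V}$. By Markov's inequality, $\pi(V>m)\le2^ne^{-m/2}$.

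Take $m=4n+2\log(4M^2/\eps^2)$ and $K=\{V\le m\}$. Then $\pi(K^c)\le\eps^2/(4M^2)$. Let $\pi'$ be $\pi$ conditioned on $K$, and let $D'$ be the corresponding form. Part 1 applies to $\pi'$, with coordinate variances at most $2\sigma^2$. Conditional expectation minimizes the mean squared error, so $\pi(K)D'(h)\le D(h)$. Hence, for $0\le h\le M$,
\[
\Var_\pi h\le\pi(K)\Var_{\pi'}h+M^2\pi(K^c)\le\Lambda'D(h)+\eps^2/4,\qquad\Lambda'=C\,C_n\,m^2\sigma^2/r^2 .
\]
All the densities $h_t$ of the walk lie in $[0,M]$. By \eqref{eq:basic}, the quantity $\Var h_t-\eps^2/4$, as long as it is positive, shrinks by a factor $1-1/(2n\Lambda')$ in each step. So $\Var h_t\le\eps^2$ after $O(n\Lambda'\log(M/\eps))$ steps, which is the stated bound.

Finally, suppose $\pi$ is isotropic. The convex set $\{V\le4n\}$ has measure at least $1-(2/e^2)^n>0.9$. If it did not contain $\frac14B_2$, it would lie in a half-space $\{\theta\cdot x\le1/4\}$ with $\|\theta\|_2=1$. Such a half-space has measure at most $1-1/e+1/4<0.9$. So $r=1/4$ is admissible. \qed

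\subsection{Tightness of the gap bound}

\begin{proposition}\label{prop:wedge}
\begin{enumerate}
\item For all $m\ge n\ge2$, there is a density as in part 1 of Theorem~\ref{thm:lc}, with $r\ge c$ and $\sigma\le C$, for which the gap of CHR is $O(1/(nm^2))$.
\item For every $n$, there is an isotropic convex body in $\R^n$ on which the gap of CHR is $O(n^{-3})$.
\end{enumerate}
\end{proposition}

The first part shows that, even in the plane, the gap for a log-concave density has no lower bound in terms of $n$, $r$ and $\sigma$ alone.

\begin{proof}
The gap is at most $1$, so we may assume that $m$ is large in part 1 and that $n$ is large in part 2.

For part 1, put $s=x_1+x_2$ and $d=x_1-x_2$. Take the density proportional to $e^{-s}$ on
\[
\{s\ge0,\ |d|\le1-s/m\}\times[-1,1]^{n-2},
\]
and let $\xi=m-s$.

For part 2, put $m=n-2$ and consider the body
\[
\{(s,d,z)\in\R\times\R\times\R^m:\ s\ge0,\ |d|\le1-2s/m,\ \|z\|_\infty\le1-s/m\},
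\]
with $\xi=m/2-s$. Its covariance matrix is diagonal by symmetry. The density of $s$ is proportional to $(1-2s/m)(1-s/m)^m$ on $[0,m/2]$. By dominated convergence, the variances of $s$, $d$ and $z_j$ tend to $1$, $1/3$ and $1/3$. Centre the body and rescale each coordinate to have unit variance. Then rotate the $(s,d)$-plane by $45^\circ$, and call the resulting coordinates of that plane $x_1,x_2$. The new body is isotropic.

Both examples have the following properties.
\begin{itemize}
\item $|d|\le2\xi/m$ on the support.
\item Only updates of $x_1$ and $x_2$ change $\xi$, and they satisfy $|\xi'-\xi|\le C|d'-d|$.
\item On $[0,1]$, the density of $\xi$ is proportional to $\xi$ up to a factor of $e^2$, and $\pi(\xi\le1)\le1/2$.
\end{itemize}
By the first two, $|\xi'-\xi|\le2C(\xi+\xi')/m$. Hence $|\xi'-\xi|=O(1/m)$ whenever $\min\{\xi,\xi'\}\le1$. For $g=(1-\xi)_+$, this gives $D(g)=O(\pi(\xi\le1)/m^2)$. By the third property, $\Var g\ge\|g\|^2/2\ge c\,\pi(\xi\le1)$. So the gap is $O(1/(nm^2))$.
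\end{proof}

\end{document}
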